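\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hG}{\widehat{G}}
\allowdisplaybreaks

\begin{document}

\title{\bfseries Large components in bond and site percolation\\ on uniform scale-free random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The uniform random graph with given degrees is drawn uniformly from all simple graphs on $n$ vertices having these degrees. We consider power-law degrees with exponent $\tau\in(2,3)$ and percolate the graph with a retention probability that tends to zero. For bond percolation we prove a conjecture of Bhamidi, Dhara and van der Hofstad. At retention probability $\lambda n^{-(3-\tau)/2}$, the rescaled component sizes converge to the cluster masses of a Durrett-Kesten graph if $\lambda$ is below an explicit threshold, while above it there is a unique component of order $\sqrt n$. The same authors expected similar results for site percolation. We show that site percolation behaves differently: there is no threshold, and for every $\lambda$ the largest components have order $n^{(\tau-2)/2}$ and converge to the cluster masses of a graph on a Poisson process. We also treat the barely subcritical and barely supercritical regimes. The results hold for the Norros-Reittu model, the Chung-Lu model and the generalised random graph as well.
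\end{abstract}

\section{Introduction and main results}

Many large networks have degrees that follow a power law with exponent $\tau\in(2,3)$, so that the degree distribution has a finite mean and an infinite variance. Most of them also have no loops or multiple edges. The standard null model for such a network is a graph chosen uniformly from all simple graphs with the observed degrees. A basic question about it is how much random damage it can absorb, which leads to percolation. For $\tau>3$ one can answer this question through the configuration model, because that multigraph is simple with probability bounded away from zero. For $\tau<3$ this probability vanishes, see \cite{JansonSimple}, and results for the configuration model no longer carry over.

In this paper we determine the sizes of the largest components in bond and site percolation on the uniform graph for $\tau\in(2,3)$. This settles two conjectures from \cite{BDH}, the first in the affirmative and the second in the negative. The present section contains the model, earlier work and our results. The proofs are given in Section \ref{sec:proofs}.

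Fix $\tau\in(2,3)$ and put $\alpha=1/(\tau-1)\in(1/2,1)$. For $n\in\N$ let $d_1\geq\dots\geq d_n$ be positive integers, depending on $n$, with even sum $L_n$. We assume that there are $c>0$ and real numbers $\theta_1,\theta_2,\dots$ such that
\begin{align*}
\mathrm{(D)}\qquad \lim_{n\to\infty}\frac{d_i}{cn^\alpha}=\theta_i\ \text{ for all } i\in\N\qquad\text{and}\qquad
\lim_{K\to\infty}\limsup_{n\to\infty}\max_{K\leq i\leq n/K}\Big|\frac{d_i}{c(n/i)^\alpha}-1\Big|=0 .
\end{align*}
Since the degrees are ordered, (D) implies that
\begin{align}
d_i\leq C(n/i)^\alpha\ \text{ for } i\in[n]=\{1,\dots,n\},\qquad n/C\leq L_n\leq Cn\qquad\text{and}\qquad\theta_i\sim i^{-\alpha}\label{eq:basic}
\end{align}
for some constant $C$. By the Erd\H{o}s-Gallai criterion there are simple graphs on $[n]$ with these degrees for large $n$, and we let $G_n$ be a uniformly chosen one.

Throughout, $\Gamma_1<\Gamma_2<\dots$ are the points of a unit rate Poisson process on $(0,\infty)$. Assumption (D) covers i.i.d.\ degrees whose distribution function satisfies $1-F(x)\sim(x/c)^{-(\tau-1)}$, with $d_1$ increased by one if the sum is odd. Indeed, their order statistics can be realised as $F^{-1}(1-\Gamma_i/\Gamma_{n+1})$, and then (D) holds almost surely with $\theta_i=\Gamma_i^{-\alpha}$.

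In \emph{bond percolation} we keep every edge of $G_n$ independently with probability $r_n$. In \emph{site percolation} we keep every vertex independently with probability $r_n$, together with the edges between kept vertices. In both cases $\hG_n$ is the resulting graph and $|\cC_{(1)}|\geq|\cC_{(2)}|\geq\dots$ are its component sizes, continued by zeros. We measure $r_n$ by
\begin{align*}
\lambda_n=r_nN_n,\qquad\text{where}\qquad N_n=n\big(c/\sqrt{L_n}\big)^{1/\alpha}.
\end{align*}
Here $N_n$ is asymptotically the number of vertices with degree above $\sqrt{L_n}$, and it is of order $n^{(3-\tau)/2}$.

For the uniform graph and fixed retention probability, the existence of a component of linear size in bond percolation was studied in \cite{FJP}. The known critical windows for $\tau\in(2,3)$ concern other models. For the configuration model the window lies at $r_n$ of order $n^{-(3-\tau)/(\tau-1)}$, see \cite{DHL}. Without multiple edges it moves to $n^{-(3-\tau)/2}$, as was shown for a part of the window in \cite{Dhara}. The closest work is that of Bhamidi, Dhara and van der Hofstad \cite{BDH} on bond percolation in the Norros-Reittu model with weights $c(n/i)^\alpha$. They found that the window ends at a finite value of $\lambda_n$, after which a `tiny giant' of order $\sqrt n$ appears. In their list of open problems they conjecture that these results hold for uniform graphs with given degrees, and that similar results hold for site percolation. They also leave open the size of the tiny giant in the Chung-Lu model and the generalised random graph. The recent paper \cite{MS}, which treats graphs of preferential attachment type, still records the universality of this picture as a conjecture.

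Our limits are described in terms of
\begin{align}
\varphi(z)=\frac{z}{1+z}\qquad\text{and}\qquad\lambda_c=\bigg(\int_0^\infty\varphi(t^{-\alpha})\,t^{-1/2}\,dt\bigg)^{-1}=\frac{\alpha}{\pi}\sin\Big(\frac{\pi}{2\alpha}\Big).\label{eq:lambdac}
\end{align}
If $\cH$ is a graph on $\N$ whose vertices carry masses, the mass of a component is the sum of the masses of its vertices. We write $Z_1(\cH)\geq Z_2(\cH)\geq\dots$ for the ordered component masses. For $\lambda\geq0$ let $\cH^{\rm b}_\lambda$ be the graph in which $i$ has mass $\theta_i$ and distinct $i,j$ are adjacent, independently, with probability
\begin{align*}
1-\exp\bigg(-\lambda^2\int_0^\infty\varphi(\theta_iy^{-\alpha})\varphi(\theta_jy^{-\alpha})\,dy\bigg).
\end{align*}
For $\theta_i=i^{-\alpha}$ this is the limit graph of \cite{BDH} for the generalised random graph, which belongs to the class studied by Durrett and Kesten \cite{DK}. We denote by $c_0$ the space of null sequences with the supremum norm. It is part of the next two theorems that the limits belong to $c_0$ almost surely.

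\begin{theorem}\label{thm:bond}
Assume {\rm(D)} and consider bond percolation with $\lambda_n\to\lambda\in[0,\lambda_c)$ and $r_nn^\alpha\to\infty$. Then
\begin{align*}
\bigg(\frac{|\cC_{(k)}|}{c\,r_nn^\alpha}\bigg)_{k\in\N}\overset{d}{\longrightarrow}\big(Z_k(\cH^{\rm b}_\lambda)\big)_{k\in\N}\quad\text{in }c_0\quad\text{as}\quad n\to\infty.
\end{align*}
\end{theorem}

For site percolation let $\cH^{\rm s}_\lambda$ be the graph in which $i$ has mass $\Gamma_i^{-\alpha}$ and, given the masses, distinct $i,j$ are adjacent, independently, with probability $\varphi(\lambda^{2\alpha}\Gamma_i^{-\alpha}\Gamma_j^{-\alpha})$.

\begin{theorem}\label{thm:site}
Assume {\rm(D)} and consider site percolation with $\lambda_n\to\lambda\in[0,\infty)$ and $r_n(nr_n)^\alpha\to\infty$. Then
\begin{align*}
\bigg(\frac{|\cC_{(k)}|}{c\,r_n(nr_n)^\alpha}\bigg)_{k\in\N}\overset{d}{\longrightarrow}\big(Z_k(\cH^{\rm s}_\lambda)\big)_{k\in\N}\quad\text{in }c_0\quad\text{as}\quad n\to\infty.
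\end{align*}
\end{theorem}

Both limit graphs have infinite total mass and only components of finite mass, so all $Z_k$ are positive. Hence site percolation has no dominating component for any finite $\lambda$. For $\lambda>0$ its largest components are of order $n^{(\tau-2)/2}$, which is below both orders that occur in bond percolation. Thus the second conjecture of \cite{BDH} is correct about the scale of $r_n$, but neither the finite threshold nor the tiny giant exists. The reason is that of order $N_n$ vertices with degree above $\sqrt{L_n}$ are present in bond percolation, and they undergo a phase transition among themselves. In site percolation only about $\lambda$ of them are kept.

The key idea of the proofs comes from Lienau and Schulte \cite{LS}, and a related one appears in \cite{Janson2008}. In the subcritical Norros-Reittu model with finite variance, they approximate the size of a large component by a constant times the weight of its heaviest vertex. They control the error by counting paths, and read off the limit from the point process of the weights. We replace the heaviest vertex by a bounded number of hubs and show that, uniformly over all components, the size is close to $r_n$ times the total degree of the hubs in the component. The geometric series that counts paths in \cite{LS} diverges for our degrees. Its place is taken by the Neumann series of the matrix of edge probabilities with the hubs removed. Path counting needs independent edges, which we obtain from a coupling based on switchings. The observation that hubs are linked by paths of length two in bond percolation, and the use of \cite{BJR} for a core of the giant, are taken from \cite{BDH}.

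For $\lambda=0$ the limit graphs have no edges. Theorem \ref{thm:site} then yields an infinite variance counterpart of the Poisson limit in \cite{LS}.

\begin{corollary}\label{cor:frechet}
In the setting of Theorem \ref{thm:site} with $\lambda=0$, the point process of the rescaled component sizes converges in distribution to a Poisson process on $(0,\infty]$ whose intensity measure gives mass $x^{-(\tau-1)}$ to $(x,\infty]$. In particular, $|\cC_{(1)}|/(c\,r_n(nr_n)^\alpha)$ converges to a Fr\'echet distribution with parameter $\tau-1$.
\end{corollary}

This follows because $(\Gamma_k^{-\alpha})_{k\in\N}$ is such a Poisson process and convergence of the ordered points in $c_0$ implies vague convergence on $(0,\infty]$. By Theorem \ref{thm:bond}, the same limit arises in bond percolation with i.i.d.\ degrees and $\lambda=0$.

We turn to the supercritical regime. For $u,v>0$ and $\lambda\in(0,\infty)$ put
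\begin{align*}
\kappa_\lambda(u,v)=\lambda^{2/(3-\tau)}\varphi\big(\lambda^{-2/(3-\tau)}(uv)^{-\alpha}\big)\qquad\text{and}\qquad\kappa_\infty(u,v)=(uv)^{-\alpha}.
\end{align*}
By Lemma \ref{lem:fixed} below, for $\lambda\in(\lambda_c,\infty]$ there is exactly one non-zero function $\varrho\colon(0,\infty)\to[0,1]$ with
\begin{align}
\varrho(u)=1-\exp\bigg(-\int_0^\infty\kappa_\lambda(u,v)\varrho(v)\,dv\bigg)\qquad\text{and}\qquad\zeta_\lambda:=\int_0^\infty u^{-\alpha}\varrho(u)\,du<\infty.\label{eq:fixed}
\end{align}
For $\lambda=\infty$ one has $\varrho(u)=1-\exp(-\zeta_\infty u^{-\alpha})$, which gives $\zeta_\infty^{3-\tau}=\frac{\tau-1}{\tau-2}\,\Gamma(3-\tau)$.

\begin{theorem}\label{thm:giant}
Assume {\rm(D)} and $r_n\log n\to0$. Consider either bond percolation with $\lambda_n\to\lambda\in(\lambda_c,\infty]$ and $b_n=\sqrt{L_n}\,\lambda_n^{1/(3-\tau)}$, or site percolation with $\lambda_n\to\lambda=\infty$ and $b_n=r_n\sqrt{L_n}\,\lambda_n^{1/(3-\tau)}$. Then
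\begin{align*}
\frac{|\cC_{(1)}|}{b_n}\overset{\p}{\longrightarrow}\zeta_\lambda>0\qquad\text{and}\qquad\frac{|\cC_{(2)}|}{b_n}\overset{\p}{\longrightarrow}0\quad\text{as}\quad n\to\infty.
\end{align*}
\end{theorem}

For finite $\lambda$ this is the tiny giant, so Theorems \ref{thm:bond} and \ref{thm:giant} together prove the first conjecture of \cite{BDH} for the component sizes. For $\lambda=\infty$ the giant has order $nr_n^{1/(3-\tau)}$ in bond percolation and $nr_n^{(4-\tau)/(3-\tau)}$ in site percolation. The exponent $1/(3-\tau)$ was predicted in \cite{CbAH} and is known for bond percolation on multigraph models, see \cite{DHL,DH}. We do not treat bond percolation at the single value $\lambda=\lambda_c$.

Finally, we transfer the results to models with independent edges. Let $d_1\geq\dots\geq d_n$ now be positive real weights and join distinct $i,j$ independently with probability $\varphi(d_id_j/L_n)$. The function $\varphi$ from \eqref{eq:lambdac} gives the generalised random graph, $\varphi(z)=\min(1,z)$ the Chung-Lu model and $\varphi(z)=1-e^{-z}$ the Norros-Reittu model with multiple edges erased.

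\begin{theorem}\label{thm:models}
If the weights satisfy {\rm(D)}, then Theorems \ref{thm:bond}, \ref{thm:site} and \ref{thm:giant} hold for these three models with the respective function $\varphi$. The threshold is given by the integral in \eqref{eq:lambdac}. It equals $(2\alpha-1)/(4\alpha)$ for the Chung-Lu model and $1/(2\Gamma(1-1/(2\alpha)))$ for the Norros-Reittu model.
\end{theorem}

This answers the question of \cite{BDH} on the Chung-Lu model and the generalised random graph. Since multiple edges do not affect the components in site percolation, the site results also hold for the Norros-Reittu multigraph. We point out that the closed formula for the threshold in the arXiv version of \cite{BDH} does not agree with ours. For the Norros-Reittu model with $\tau=7/3$ it gives $0.152$ in our normalisation, whereas Theorem \ref{thm:models} gives $0.187$. That formula is the threshold of the graph obtained from $\cH_\lambda^{\rm b}$ by replacing the factor $\varphi(z)$ of the lighter vertex by its upper bound $z$.

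\section{Proofs}\label{sec:proofs}

We mostly drop the index $n$, and inequalities are claimed for large $n$ only. Constants $C$ do not depend on $n$ and may change from line to line. An event holds with high probability (w.h.p.) if its probability tends to one. Paths consist of distinct vertices, and $W(S)=\sum_{i\in S}d_i$ is called the weight of a vertex set $S$. Outside Lemmas \ref{lem:switch} and \ref{lem:coupling} we use only that $\varphi$ is increasing and concave with
\begin{align}
\frac{z}{1+z}\leq\varphi(z)\leq\min(1,z).\label{eq:phi}
\end{align}
In particular, $\varphi(tz)\leq t\varphi(z)$ for $t\geq1$.

To treat both kinds of percolation at once, put $(s,p)=(1,r)$ for bond and $(s,p)=(r,1)$ for site percolation. Let $U$ contain each vertex independently with probability $s$, and let $\Pi$ contain each pair of vertices of $U$ independently with probability $p$. Both are independent of $G$, and $\hG$ has vertex set $U$ and edge set $G\cap\Pi$. In all our theorems $1/n\leq r\to0$.

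\subsection{Comparison with independent edges}

Let $\Delta=d_1$ and $J=\sum_{i\leq\Delta}d_i$. The degrees of the neighbours of any vertex of $G$ add up to at most $J$, and \eqref{eq:basic} gives
\begin{align}
\Delta\leq J\leq Cn^\alpha\Delta^{1-\alpha}\leq CLn^{-(1-\alpha)^2}.\label{eq:J}
\end{align}
For a set $F$ of pairs of vertices we write $\sigma(F)=\max_{u}\sum_{x\colon ux\in F}d_x$.

The first lemma says that the probability of an edge is hardly affected by information on many other pairs. It uses the switching method of McKay \cite{McKay}. Estimates of this type can be found in \cite{GHSS,GO}. We need a version that allows a hub to have very many forbidden neighbours.

\begin{lemma}\label{lem:switch}
Let $\eta\in(0,1/50]$ and $2\leq J\leq\eta L$. Let $H$ and $F$ be sets of pairs with $|H|\leq\eta L$ and $\sigma(F)\leq\eta L$ such that $\cE=\{H\subseteq G,\,F\cap G=\emptyset\}$ has positive probability. For $uv\notin H\cup F$,
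\begin{align*}
\p(uv\in G\mid\cE)\leq(1+14\eta)\varphi(d_ud_v/L).
\end{align*}
If in addition $\deg_H(u)\leq\eta d_u$ and $\deg_H(v)\leq\eta d_v$, then $\p(uv\in G\mid\cE)\geq(1-14\eta)\varphi(d_ud_v/L)$.
\end{lemma}

\begin{proof}
Let $\cS_1$ and $\cS_0$ be the sets of graphs in $\cE$ with and without the edge $uv$. For $g\in\cS_1$, call an ordered pair $(x,y)$ admissible if $xy\in g\setminus H$, $x,y\notin\{u,v\}$ and $ux,vy\notin g\cup F$. Replacing $uv,xy$ by $ux,vy$ then gives a graph in $\cS_0$. The number of admissible pairs is at most $L$ and at least
\begin{align*}
L-2|H|-4\Delta-2J-2\sigma(F)\geq(1-10\eta)L.
\end{align*}
A graph $g'\in\cS_0$ is obtained by means of $(x,y)$ if and only if $ux,vy\in g'\setminus H$, $x\neq y$ and $xy\notin g'\cup F$. There are at most $d_ud_v$ such pairs. Hence $(1-10\eta)L|\cS_1|\leq d_ud_v|\cS_0|$, so that $\cS_0\neq\emptyset$ and
\begin{align}
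\p(uv\in G\mid\cE)\leq\frac{\varphi(d_ud_v/L)}{1-10\eta}.\label{eq:upper}
\end{align}
This proves the upper bound. Note that \eqref{eq:upper} only required $\eta<1/10$.

For the lower bound let $B(g')$ count the pairs $(x,y)$ with $ux,vy\in g'\setminus H$ for which $x=y$ or $xy\in g'\cup F$. Then $g'$ is obtained in at least $(1-\eta)^2d_ud_v-B(g')$ ways. Let $\p_0$ be the uniform distribution on $\cS_0$. We may apply \eqref{eq:upper} with $2\eta$ after adding $uv$ to $F$ and at most two pairs to $H$. For $x,y\notin\{u,v\}$ with $ux,vy\notin H$ this gives
\begin{align*}
\p_0(ux,vy\in G)\leq\frac{4d_ud_vd_xd_y}{L^2}\qquad\text{and}\qquad\p_0(ux,vy,xy\in G)\leq\frac{4d_ud_vd_xd_y}{L^2}\,\p_0(xy\in G),
\end{align*}
where for the second inequality we first condition on $xy\in G$. Therefore
\begin{align*}
\E_0[B]\leq\frac{4d_ud_v}{L^2}\bigg(\sum_xd_x^2+\E_0\sum_{(x,y)\colon xy\in G\cup F}d_xd_y\bigg)\leq\frac{4d_ud_v}{L}\big(\Delta+J+\sigma(F)\big)\leq12\eta d_ud_v.
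\end{align*}
We obtain $L|\cS_1|\geq(1-14\eta)d_ud_v|\cS_0|$, and the claim follows from the concavity of $\varphi$.
\end{proof}

Next we place the percolated graph between two graphs with independent edges by exposing one pair at a time, in the spirit of the sandwich couplings initiated in \cite{KV}. Put $\eta=(\log(1/r))^{-1/2}$, which tends to zero, and for $i\neq j$
\begin{align*}
q^+_{ij}=p\min\big(1,(1+14\eta)\varphi(d_id_j/L)\big),\qquad q^-_{ij}=p(1-14\eta)\varphi(d_id_j/L)\,\one\{d_i,d_j\geq\log n\}.
\end{align*}
We set $q^\pm_{ii}=0$. Given $U$, let $G^\pm$ be the graph on $U$ with independent edges having probabilities $q^\pm_{ij}$.

\begin{lemma}\label{lem:coupling}
There is a coupling such that $G^-\subseteq G^+$ and, w.h.p., $G^-\subseteq\hG\subseteq G^+$.
\end{lemma}

\begin{proof}
We claim that w.h.p.
\begin{align}
|G\cap\Pi|\leq\eta L,\qquad\sigma(\Pi)\leq\eta L,\qquad\deg_{G\cap\Pi}(u)\leq\eta d_u\ \text{ whenever } d_u\geq\log n.\label{eq:good}
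\end{align}
The first bound follows from the Markov inequality, since $r=o(\eta)$. Given $G$ and $u\in U$, the indicators $\one\{ux\in\Pi\}$ for $x\neq u$ are independent with mean $r$. By the Chernoff bound, the second and third inequality fail at $u$ with probability at most $(er/\eta)^{\eta L/\Delta}$ and $(er/\eta)^{\eta d_u}$, respectively. Both are at most $(er/\eta)^{\eta\log n}\leq n^{-2}$, which proves the claim. Moreover, $J\leq\eta L$ by \eqref{eq:J} and $r\geq1/n$.

Given $U$ and $\Pi$, list the pairs $e_1,e_2,\dots$ of $\Pi$ and take independent uniform variables $V_1,V_2,\dots$ on $[0,1]$. We generate $G\cap\Pi$ by including $e_k$ if $V_k$ is at most the conditional probability of $e_k\in G$ given the status of $e_1,\dots,e_{k-1}$. We include $e_k$ in $G^\pm$ if $V_k\leq q^\pm_{e_k}/p$. Then all three graphs have the required distributions. On the event \eqref{eq:good}, at every step the sets $H$ and $F$ of earlier present and absent pairs satisfy the assumptions of Lemma \ref{lem:switch}, including the additional one if $q^-_{e_k}>0$. This yields both inclusions.
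\end{proof}

For $S\subseteq U$ let $\overline S$ consist of $S$ and its neighbours in $\hG$. The next lemma shows that for vertices of large degree the size of $\overline S$ is proportional to the weight of $S$.

\begin{lemma}\label{lem:neighbours}
If $k_n\in[n]$ satisfies $rd_{k_n}\to\infty$, then
\begin{align*}
\frac{1}{rsW([k_n])}\max_{S\subseteq U\cap[k_n]}\big||\overline S|-rW(S)\big|\overset{\p}{\longrightarrow}0\quad\text{as}\quad n\to\infty.
\end{align*}
\end{lemma}

\begin{proof}
For $i\in U$ let $X_i$ be the degree of $i$ in $\hG$, and let $Y_i$ be the number of neighbours of $i$ in $G^+$ that have a further neighbour in $G^+$. If $\hG\subseteq G^+$, then $i$ is the only neighbour of at least $X_i-Y_i$ vertices of $\hG$. Hence $\sum_{i\in S}(X_i-Y_i)\leq|\overline S|\leq\sum_{i\in S}(X_i+1)$, and w.h.p.\ the maximum is at most
\begin{align*}
R=\sum_{i\in U\cap[k_n]}\big(|X_i-rd_i|+Y_i+1\big).
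\end{align*}
Given $i\in U$, the variable $X_i$ is binomial with parameters $d_i$ and $r$, so that $\E[|X_i-rd_i|\mid i\in U]\leq\sqrt{rd_i}$. By \eqref{eq:basic} and dominated convergence,
\begin{align}
\psi(x):=\sup_n\sum_{j=1}^n\frac{d_j}{L}\min(1,xd_j)\leq C\int_0^1u^{-\alpha}\min(1,xu^{-\alpha})\,du\to0\quad\text{as}\quad x\to0.\label{eq:psi}
\end{align}
Since $sq^+_{ij}\leq2rd_id_j/L$, we have $\E[Y_i\mid i\in U]\leq2rd_i\psi(2r)$. Together with $rd_i\geq rd_{k_n}\to\infty$ this shows $\E[R]=o(rsW([k_n]))$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:bond} and \ref{thm:site}}

In this subsection we work under the assumptions of one of the two theorems. Put $a=c(ns)^\alpha$, so that $ra\to\infty$ is the normalisation in both of them. We write $\cH$ for the limit graph and $\vartheta_i$ for the mass of its vertex $i$. Let $u_1<u_2<\dots$ be the elements of $U$ and $w_i=d_{u_i}$. From now on we give $u_i$ the label $i$. We have
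\begin{align}
w_i/a\to\vartheta_i,\qquad w_i\leq Cai^{-\alpha}\qquad\text{and}\qquad\sum_iw_i\leq CsL.\label{eq:w}
\end{align}
For bond percolation this is (D) and \eqref{eq:basic}. For site percolation we realise the geometric gaps of $U$ as
\begin{align*}
u_i-u_{i-1}=\bigg\lceil\frac{\Gamma_i-\Gamma_{i-1}}{-\log(1-r)}\bigg\rceil,\qquad u_0=\Gamma_0=0.
\end{align*}
Then almost surely $ru_i\to\Gamma_i$ and $u_i\geq\Gamma_i/(2r)\geq i/(Cr)$, where $C$ depends on $(\Gamma_i)$. In particular $|U|\leq Crn$, and \eqref{eq:w} follows from (D) and $nr\to\infty$. All estimates on $G^\pm$ in this subsection are made conditionally on $(\Gamma_i)$, and constants may depend on this sequence. The resulting statements of the form $\lim_M\limsup_n\p(\,\cdot\,)=0$ also hold unconditionally by Fatou's lemma.

Let $Q=(q^+_{ij})_{i,j\leq|U|}$ and let $Q_K$ be its restriction to labels larger than $K$. We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm, and $f_{>K}$ for the restriction of a vector $f$ to labels larger than $K$. By \eqref{eq:w},
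\begin{align}
Q_{ij}\leq\frac{2pw_iw_j}{L},\qquad\sum_jQ_{ij}\leq Crw_i\qquad\text{and}\qquad\|w_{>K}\|\leq CaK^{1/2-\alpha}.\label{eq:Q}
\end{align}
Moreover, $c^2n^{2\alpha}/L=N^{2\alpha}$ and the boundedness of $\lambda_n$ yield
\begin{align}
Q_{ij}\leq\frac CN\min\Big(1,\Big(\frac{N^2}{ij}\Big)^\alpha\Big)\quad\text{(bond)}\qquad\text{and}\qquad Q_{ij}\leq C(ij)^{-\alpha}\quad\text{(site)}.\label{eq:Q2}
\end{align}
The following lemma makes path counting possible. It is the only place in this subsection where $\lambda<\lambda_c$ is needed.

\begin{lemma}\label{lem:norm}
There are $K_0\in\N$ and $\gamma<1$ such that $\|Q_K\|\leq\gamma$ for all $K\geq K_0$ and large $n$.
\end{lemma}

\begin{proof}
The norm is decreasing in $K$. For site percolation, \eqref{eq:Q2} gives $\|Q_K\|\leq CK^{1-2\alpha}$.

For bond percolation choose $\varepsilon>0$ with $(1+\varepsilon)^3\lambda<\lambda_c$, and $K$ such that $d_i\leq(1+\varepsilon)c(n/i)^\alpha$ for $K\leq i\leq n/K$. By \eqref{eq:Q}, the entries of $Q_K$ with at least one index above $n/K$ form a matrix of norm at most
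\begin{align*}
4r\|d\|\,\|d_{>n/K}\|/L=O(rn^{\alpha-1/2})=O(N^{\alpha-1})=o(1).
\end{align*}
The other entries are at most $(1+\varepsilon)^3\lambda_nN^{-1}\varphi((N^2/(ij))^\alpha)$. By monotonicity,
\begin{align*}
\sum_{j\geq1}\frac1N\varphi\Big(\Big(\frac{N^2}{ij}\Big)^\alpha\Big)j^{-1/2}\leq\frac1N\int_0^\infty\varphi\Big(\Big(\frac{N^2}{iy}\Big)^\alpha\Big)y^{-1/2}\,dy=\frac{i^{-1/2}}{\lambda_c}.
\end{align*}
The Schur test now gives $\|Q_K\|\leq(1+\varepsilon)^3\lambda/\lambda_c+o(1)$.
\end{proof}

For $K\geq K_0$ and $i\in[K]$ let $q_i=(Q_{iv})_{v>K}$ and $g_i=\sum_{k\geq0}Q_K^kq_i$. Then $g_i(v)$ bounds the expected number of paths in $G^+$ from $i$ to $v$ that do not return to $[K]$. Since $2\alpha>1$, \eqref{eq:Q2} gives $\|q_i\|\leq C$, and hence
\begin{align}
\|g_i\|\leq C/(1-\gamma).\label{eq:g}
\end{align}
Let $\cP_n^K$ and $\cP^K$ be the partitions of $[K]$ induced by the components of $\hG$ and $\cH$. We first show that the hubs are connected as in the limit graph.

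\begin{lemma}\label{lem:partition}
For every $K\in\N$, $(\cP^K_n,w_1/a,\dots,w_K/a)$ converges in distribution to $(\cP^K,\vartheta_1,\dots,\vartheta_K)$.
\end{lemma}

\begin{proof}
For $M\geq K$ define graphs $H_M^\pm$ on $[M]$ as follows. In site percolation $H_M^\pm$ is the subgraph of $G^\pm$ induced by $[M]$. In bond percolation two vertices are adjacent in $H^\pm_M$ if they have a common neighbour $v>M$ in $G^\pm$.

Both $H_M^+$ and $H_M^-$ converge in distribution to the restriction of $\cH$ to $[M]$. For site percolation this holds because $a^2/L=\lambda_n^{2\alpha}$ and $a/\log n\to\infty$, so that $q^\pm_{ij}\to\varphi(\lambda^{2\alpha}\vartheta_i\vartheta_j)$. For bond percolation we substitute $v=\lceil yN^2\rceil$. As $N^2\to\infty$ and $N^2/n\to0$, we have $d_id_v/L\to\theta_iy^{-\alpha}$, and $d_v$ is of order $n^{1-\alpha}$. Dominated convergence, justified by \eqref{eq:Q2}, gives
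\begin{align*}
\sum_{v>M}q^\pm_{iv}q^\pm_{jv}\to\lambda^2\int_0^\infty\varphi(\theta_iy^{-\alpha})\varphi(\theta_jy^{-\alpha})\,dy.
\end{align*}
The sets of neighbours in $[M]$ of different $v>M$ are independent, and $q^\pm_{iv}\leq r\to0$. Thus w.h.p.\ none of these sets has more than two elements, and the numbers of common neighbours of the pairs in $[M]$ converge to independent Poisson variables with the above means. Since $H_M^-\subseteq H_M^+$ and the limits agree, $H_M^-=H_M^+$ w.h.p.

Next we show that
\begin{align}
\lim_{M\to\infty}\limsup_{n\to\infty}\p\big(\text{two vertices of }[K]\text{ are connected in }G^+\text{ but not in }H_M^+\big)=0.\label{eq:long}
\end{align}
The event grows with $K$, so we may assume $K\geq K_0$. It suffices to consider paths between distinct $i,j\in[K]$ with no inner vertex in $[K]$. The expected number of such paths through a given vertex $v$ is at most $g_i(v)g_j(v)$.

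In site percolation, a path that is not contained in $H_M^+$ visits some $v>M$. From $g_i=q_i+Q_Kg_i$, \eqref{eq:Q2} and \eqref{eq:g} we get $g_i(v)\leq Cv^{-\alpha}$. Hence $\sum_{v>M}g_i(v)g_j(v)\leq CM^{1-2\alpha}$, which proves \eqref{eq:long}.

In bond percolation we split the labels into $[M]$, $A=(M,N^2/M]$ and $B=(N^2/M,n]$. A path that alternates between $[M]$ and $B$ yields a path in $H_M^+$. Any other path has an edge inside $[M]$, has an edge inside $B$, or visits $A$. As $r\to0$, there is w.h.p.\ no edge inside $[M]$. By \eqref{eq:Q2} and \eqref{eq:g}, the expected number of paths with an edge inside $B$ is at most
\begin{align*}
\sum_{v,v'\in B}g_i(v)Q_{vv'}g_j(v')\leq CN^{2\alpha-1}\sum_{v\in B}v^{-2\alpha}\leq C(M/N)^{2\alpha-1}\to0.
\end{align*}
For the paths visiting $A$, fix $\delta\in(0,\alpha-1/2)$ and put $f_+(v)=v^{-1/2-\delta}$ and $f_-(v)=N^{-2\delta}v^{-1/2+\delta}$. For $z\in(1-\alpha,1)$, comparing the sum with an integral and using \eqref{eq:Q2} gives $\sum_lQ_{vl}l^{-z}\leq C_zN^{1-2z}v^{z-1}$. Thus $Qf_+\leq Cf_-$ and $Qf_-\leq Cf_+$, while $q_i\leq Cf_-$ by \eqref{eq:Q2}. Since $\|(f_++f_-)\one_A\|\leq CM^{-\delta}$, we obtain for every $k\in\N$ that
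\begin{align*}
\|g_i\one_A\|\leq\sum_{l<k}C^{l+1}\|(f_++f_-)\one_A\|+\sum_{l\geq k}\gamma^l\|q_i\|\leq C_kM^{-\delta}+C\gamma^k.
\end{align*}
Letting $n$, $M$ and $k$ tend to infinity in this order shows that $\sum_{v\in A}g_i(v)g_j(v)$ vanishes. This completes the proof of \eqref{eq:long}.

By Lemma \ref{lem:coupling}, $\cP_n^K$ lies w.h.p.\ between the partitions of $[K]$ induced by $H_M^-$ and by $G^+$. By \eqref{eq:long} these two agree with probability close to one if $M$ is large. Finally, the partition induced by the restriction of $\cH$ to $[M]$ equals $\cP^K$ for all sufficiently large $M$, almost surely. Together with \eqref{eq:w} this proves the lemma.
\end{proof}

The next lemma is the analogue of the approximation in \cite{LS}. It says that the size of each component is determined by the hubs it contains.

\begin{lemma}\label{lem:size}
For every $\varepsilon>0$, with the maximum taken over the components of $\hG$,
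\begin{align*}
\lim_{M\to\infty}\limsup_{n\to\infty}\p\Big(\max_{\cC}\big||\cC|-rW(\cC\cap[M])\big|>\varepsilon ra\Big)=0.
\end{align*}
\end{lemma}

\begin{proof}
Write $S=\cC\cap[M]$, so that $\overline S\subseteq\cC$. For fixed $t>0$ the sequence $k_n=\lceil t/s\rceil$ satisfies $rd_{k_n}\to\infty$ and $s\sum_{i\leq k_n}d_i=O(a)$. Moreover, $u_M\leq k_n$ with probability close to one if $t$ is large. Hence Lemma \ref{lem:neighbours} shows that $\max_\cC||\overline S|-rW(S)|/(ra)$ tends to zero in probability for each $M$. It remains to bound $|\cC\setminus\overline S|$. We may assume $\hG\subseteq G^+$, and we let $K_0\leq K\leq M$.

If $\cC$ does not meet $[K]$, then $|\cC|$ is at most the size $\Lambda_K$ of the largest component of $G^+$ with $[K]$ deleted. Let $\chi_v$ be the expected number of paths of positive length from $v$ in that graph. By \eqref{eq:Q} and Lemma \ref{lem:norm},
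\begin{align*}
\|\chi\|\leq\sum_{k\geq0}\|Q_K\|^k\,Cr\|w_{>K}\|\leq CraK^{1/2-\alpha}
\end{align*}
with $C$ independent of $K$. We use the tree-graph argument of \cite{AN}. Three vertices of one component are either the endpoints of three edge-disjoint paths of positive length from some vertex $v$, or one of them is joined to the other two by edge-disjoint paths. Therefore
\begin{align*}
\E\binom{\Lambda_K}{3}\leq\sum_v(\chi_v^3+\chi_v^2)\leq\|\chi\|^3+\|\chi\|^2.
\end{align*}
As $ra\to\infty$, we get $\limsup_n\p(\Lambda_K>\varepsilon ra)\leq C\varepsilon^{-3}K^{3/2-3\alpha}$.

If $\cC$ meets $[K]$ and $x\in\cC\setminus\overline S$, take a shortest path in $\hG$ from $[K]$ to $x$. It does not return to $[K]$, and its last vertex but one has a label larger than $M$. By \eqref{eq:Q}, \eqref{eq:g} and the Cauchy-Schwarz inequality, the expected number of such paths in $G^+$ is at most
\begin{align*}
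\sum_{i\leq K}\sum_{v>M}g_i(v)\,Crw_v\leq CKraM^{1/2-\alpha}.
\end{align*}
We apply the Markov inequality and let first $M$ and then $K$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:bond} and \ref{thm:site}]
Let $z_n$, $z_n^M$ and $z^M$ be the decreasing rearrangements of the numbers $|\cC|/(ra)$, of the numbers $W(\cC\cap[M])/a$, and of the masses of the blocks of $\cP^M$. By Lemma \ref{lem:partition}, $z_n^M$ converges in distribution to $z^M$. Rearranging does not increase distances in the supremum norm, so Lemma \ref{lem:size} gives $\lim_M\limsup_n\p(\|z_n-z_n^M\|_\infty>\varepsilon)=0$.

Let $\delta_M$ be the upper limit in $n$ in Lemma \ref{lem:size}. For $M<M'$, applying that lemma twice gives
\begin{align*}
\limsup_{n\to\infty}\p\Big(\max_\cC W(\cC\cap(M,M'])>2\varepsilon a\Big)\leq\delta_M+\delta_{M'}.
\end{align*}
By Lemma \ref{lem:partition} and the portmanteau theorem, the same number bounds the probability that some component of $\cH$ has mass larger than $2\varepsilon$ in $(M,M']$. Let $M'\to\infty$ and then $M\to\infty$. We see that the supremum over the components of $\cH$ of their mass outside $[M]$ tends to zero in probability, and by monotonicity almost surely. Thus $(Z_k(\cH))_{k\in\N}$ lies in $c_0$ and is the almost sure limit of $z^M$. Theorem 3.2 in \cite{Billingsley} now yields the assertions.
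\end{proof}

\subsection{Proof of Theorem \ref{thm:giant}}

We return to the original labels. Fix $\lambda\in(\lambda_c,\infty]$, write $\kappa=\kappa_\lambda$, and for measurable $f\colon(0,\infty)\to[0,1]$ put
\begin{align*}
\Phi f(u)=1-\exp\bigg(-\int_0^\infty\kappa(u,v)f(v)\,dv\bigg)\qquad\text{and}\qquad m(f)=\int_0^\infty u^{-\alpha}f(u)\,du.
\end{align*}
For $A>1$ let $\varrho_A$ be the maximal solution of $f=\one_{[1/A,A]}\Phi f$. We use the following special case of Theorems 3.1, 6.1 and 9.10 in \cite{BJR}.
\begin{quote}
The function $\varrho_A$ is non-zero if and only if the integral operator with kernel $\kappa$ on $L^2([1/A,A])$ has norm larger than one. Let $m_n\to\infty$ and consider vertices with types $y_i\in[1/A,A]$ such that $m_n^{-1}\sum_i\delta_{y_i}$ converges weakly, in probability, to the Lebesgue measure on $[1/A,A]$. If edges are present independently with probabilities $(1+o(1))\kappa(y_i,y_j)/m_n$, uniformly in $i,j$, then the largest component $\cC$ satisfies $m_n^{-1}\sum_{i\in\cC}h(y_i)\to\int h\varrho_A$ in probability for every continuous $h$.
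\end{quote}
We begin by approximating the solution of \eqref{eq:fixed} from both sides. For $B>0$ let $f^B(u)=\min(1,Bu^{-\alpha})$.

\begin{lemma}\label{lem:fixed}
There is exactly one non-zero fixed point $\varrho$ of $\Phi$ with $m(\varrho)<\infty$, and $\varrho_A\uparrow\varrho$ as $A\to\infty$. There is a $B_0$ such that for $B\geq B_0$ we have $\Phi f^B\leq f^B$ and $\Phi^kf^B\downarrow\varrho$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Since $\kappa(u,v)\leq(uv)^{-\alpha}$, we have $\Phi f\leq f^{m(f)}$. By scaling, $m(f^B)=C_\alpha B^{\tau-2}$ with $C_\alpha=m(f^1)<\infty$. Put $B_0=C_\alpha^{1/(3-\tau)}$ and let $B\geq B_0$. Then $\Phi f^B\leq f^B$, so $\Phi^kf^B$ decreases to a fixed point $\varrho$ with $m(\varrho)<\infty$. If $f\leq\Phi f$ and $m(f)<\infty$, then $m(f)\leq C_\alpha m(f)^{\tau-2}$. This gives $m(f)\leq B_0$, hence $f\leq f^B$, and by iteration $f\leq\varrho$.

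Let $f$ be a non-zero fixed point with $m(f)<\infty$. Then $0<f\leq\varrho<1$, and the symmetry of $\kappa$ yields
\begin{align*}
\int_0^\infty\varrho\log\frac1{1-f}=\iint\varrho(u)\kappa(u,v)f(v)\,du\,dv=\int_0^\infty f\log\frac1{1-\varrho},
\end{align*}
where the middle term is at most $m(f)m(\varrho)$. As $x^{-1}\log(1/(1-x))$ is strictly increasing, $f=\varrho$ almost everywhere, and then $f=\Phi f=\Phi\varrho=\varrho$ everywhere.

The functions $\varrho_A$ increase in $A$ and are at most $\varrho$ by the first paragraph. Their limit is a fixed point, and it remains to see that it is non-zero. The Rayleigh quotient of the function $u^{-1/2}$ on $[1/A,A]$ equals
\begin{align*}
\int_0^\infty\kappa(1,t)\,t^{-1/2}\Big(1-\frac{|\log t|}{2\log A}\Big)_+dt.
\end{align*}
As $A\to\infty$ it increases to $\int_0^\infty\kappa(1,t)t^{-1/2}dt=\lambda/\lambda_c>1$. Hence $\varrho_A\neq0$ for large $A$.
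\end{proof}

The giant is carried by vertices with labels of order $I$ and degrees of order $D$, where
\begin{align*}
I=N\lambda_n^{1/(2\alpha-1)}\qquad\text{and}\qquad D=c(n/I)^\alpha=\sqrt L\,\lambda_n^{-1/(3-\tau)}.
\end{align*}
One checks that $rI=L/D^2=\lambda_n^{2/(3-\tau)}$ and $b_n=rsID$, and that $D$ is of order $r^{-1/(3-\tau)}$. Under the assumptions of Theorem \ref{thm:giant} it follows that $sI$, $n/I$, $rD$, $D/\log n$ and $b_n/\log n$ all tend to infinity. By (D) and \eqref{eq:phi},
\begin{align}
d_{\lceil uI\rceil}/D\to u^{-\alpha}\qquad\text{and}\qquad sI\,q^\pm_{\lceil uI\rceil,\lceil vI\rceil}\to\kappa(u,v)\label{eq:kernel}
\end{align}
uniformly on compact subsets of $(0,\infty)$, apart from the diagonal entries. With $x_i=(I/i)^\alpha$ and $P_{ij}=sq^+_{ij}$, there is a constant $C_1$ such that
\begin{align}
d_i\leq C_1Dx_i,\qquad P_{ij}\leq C_1x_ix_j/I\qquad\text{and}\qquad P_{ij}\leq r.\label{eq:P}
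\end{align}
Given $v_0\in U$, the path $v_0\dots v_l$ is present in $G^+$ with probability $P_{v_0v_1}\cdots P_{v_{l-1}v_l}$.

The next two lemmas give the upper bound. The first reduces sizes to weights.

\begin{lemma}\label{lem:explore}
For every $\delta>0$ there is a $C_\delta$ such that w.h.p.\ all components $\cC$ of $G^+$ satisfy $|\cC|\leq(1+\delta)rW(\cC)+C_\delta\log n$.
\end{lemma}

\begin{proof}
We explore the component of $v\in U$. In each step we process one discovered vertex $x$ and discover its new neighbours. All that is known about an undiscovered vertex $y$ is that $y\notin U$ or $y$ has no edge to a processed vertex. For different $y$ these events depend on disjoint families of independent variables. Given the past, the vertices $y$ are therefore discovered independently with probabilities at most $P_{xy}$, and $\sum_yP_{xy}\leq(1+14\eta)rd_x$. Hence, for $t>0$,
\begin{align*}
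\exp\big(t(\text{number of discovered vertices}-1)-(e^t-1)(1+14\eta)\,rW(\text{processed vertices})\big)
\end{align*}
is a supermartingale starting at one. Its final value exceeds $n^2$ with probability at most $n^{-2}$. Choose $t$ with $(e^t-1)/t<1+\delta$ and take a union bound over $v$.
\end{proof}

\begin{lemma}\label{lem:heavy}
For $\delta>0$ let $\cB_\delta$ be the union of the components of $G^+$ with weight at least $\delta sID$. Then $\limsup_{n\to\infty}\E[W(\cB_\delta)]/(sID)\leq\zeta_\lambda$.
\end{lemma}

\begin{proof}
Since $2\alpha>1$, we can fix $A>1$ with $C_1I^{-1}\sum_{j>AI}x_j^2\leq1/2$. Let $\varepsilon\in(0,1)$. For $k\geq0$ let $\cE_k(i)$ be the event that $G^+$ contains a path from $i$, possibly of length zero, that ends in $[1,\varepsilon I]$, or that has length at least $k$ and ends in $[1,AI]$. Put $\pi_k(i)=\p(\cE_k(i)\mid i\in U)$. For $i>AI$ we count paths up to their first visit to $[1,AI]$ and obtain from \eqref{eq:P} that
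\begin{align*}
\pi_k(i)\leq\pi_0(i)\leq C_1x_i\sum_{l\geq0}2^{-l}\,\frac1I\sum_{j\leq AI}x_j\leq Bx_i,
\end{align*}
where $B\geq\max(B_0,A^\alpha)$ is a constant that does not depend on $\varepsilon$. Thus $\pi_k(i)\leq f^B(i/I)$ for all $i$ and $k$.

If $i>\varepsilon I$ and $\cE_{k+1}(i)$ occurs, then $i$ has a neighbour $j$ for which $\cE_k(j)$ occurs in $G^+$ with $i$ deleted. For each $j$ this is an increasing event in the independent vertex and edge variables, and its probability is at most $P_{ij}\pi_k(j)$. The Harris inequality gives
\begin{align*}
\pi_{k+1}(i)\leq1-\prod_j\big(1-P_{ij}\pi_k(j)\big)\leq1-\exp\bigg(-\frac1{1-r}\sum_jP_{ij}\pi_k(j)\bigg).
\end{align*}
Define $f_{0,\varepsilon}=f^B$ and $f_{k+1,\varepsilon}=\max(\one_{(0,\varepsilon]},\Phi f_{k,\varepsilon})$. All these functions are at most $f^B$. By \eqref{eq:kernel}, \eqref{eq:P} and Fatou's lemma with majorant $Cv^{-\alpha}f^B(v)$, induction on $k$ shows that $\limsup_n\pi_k(\lceil uI\rceil)\leq f_{k,\varepsilon}(u)$ for all $u>0$. In the same way,
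\begin{align}
\limsup_{n\to\infty}\frac1{ID}\sum_id_i\pi_k(i)\leq m(f_{k,\varepsilon}).\label{eq:pik}
\end{align}

If $\cE_k(i)$ fails, then $i>\varepsilon I$, every path from $i$ avoids $[1,\varepsilon I]$, and it avoids $[1,AI]$ from its $k$-th step on. We bound the weight of the component $\cC(i)$ of $i$ by summing the degrees of the endpoints of all such paths. By \eqref{eq:P}, each of the first $k-1$ steps contributes a factor of at most $C_1I^{-1}\sum_{j>\varepsilon I}x_j^2\leq C_\varepsilon$, and each later step a factor of at most $1/2$. Therefore
\begin{align*}
\E\big[W(\cC(i))\one_{\cE_k(i)^c}\mid i\in U\big]\leq C_{\varepsilon,k}Dx_i\one\{i>\varepsilon I\},
\end{align*}
and the Markov inequality yields
\begin{align*}
\E[W(\cB_\delta)]\leq s\sum_id_i\pi_k(i)+s\sum_{i>\varepsilon I}d_i\,\frac{C_{\varepsilon,k}Dx_i}{\delta sID}.
\end{align*}
The last term is $O(D)=o(sID)$. By \eqref{eq:pik}, the upper limit in the lemma is at most $m(f_{k,\varepsilon})$. By dominated convergence this tends to $m(\Phi^kf^B)$ as $\varepsilon\to0$, which in turn tends to $m(\varrho)=\zeta_\lambda$ as $k\to\infty$ by Lemma \ref{lem:fixed}.
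\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:giant}]
Fix $A>1$ and restrict $G^-$ to the vertices $i\in U$ with $i/I\in[1/A,A]$. By \eqref{eq:kernel} and the law of large numbers for $U$, the result quoted from \cite{BJR} applies with types $i/I$ and $m_n=sI$. Hence the largest component $S$ of this graph satisfies $W(S)/(sID)\to m(\varrho_A)$ in probability. By Lemma \ref{lem:coupling}, $\overline S$ is w.h.p.\ contained in one component of $\hG$. Lemma \ref{lem:neighbours} with $k_n=\lfloor AI\rfloor$ applies since $rD\to\infty$, and $W([k_n])=O(ID)$. It gives $|\overline S|/b_n\to m(\varrho_A)$ in probability. Letting $A\to\infty$ and using Lemma \ref{lem:fixed}, we obtain
\begin{align}
\p\big(|\cC_{(1)}|/b_n\geq\zeta_\lambda-\varepsilon\big)\to1\quad\text{for all }\varepsilon>0.\label{eq:lower}
\end{align}

W.h.p.\ the two largest components of $\hG$ are covered by at most two components of $G^+$. By Lemma \ref{lem:explore} and $b_n/\log n\to\infty$, we have w.h.p.
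\begin{align*}
\frac{|\cC_{(1)}|+|\cC_{(2)}|}{b_n}\leq(1+\delta)\Big(\frac{W(\cB_\delta)}{sID}+3\delta\Big)=:T_n.
\end{align*}
By \eqref{eq:lower} and $T_n\geq0$ we have $\E[(\zeta_\lambda-T_n)_+]\to0$. Lemma \ref{lem:heavy} then shows that
\begin{align*}
\limsup_{n\to\infty}\E[(T_n-\zeta_\lambda)_+]\leq(1+\delta)(\zeta_\lambda+3\delta)-\zeta_\lambda.
\end{align*}
Since $\delta$ is arbitrary, $(|\cC_{(1)}|+|\cC_{(2)}|)/b_n\leq\zeta_\lambda+\varepsilon$ w.h.p.\ for every $\varepsilon>0$. Together with \eqref{eq:lower} this proves both assertions.
\end{proof}

\subsection{Proof of Theorem \ref{thm:models}}

All three functions $\varphi$ are increasing and concave and satisfy \eqref{eq:phi}. The uniform graph entered the proofs only through Lemma \ref{lem:coupling} and the bound on $X_i$ in the proof of Lemma \ref{lem:neighbours}. For the three models Lemma \ref{lem:coupling} is immediate, because given $U$ the edges of $\hG$ are independent with probabilities $p\varphi(d_id_j/L)\in[q^-_{ij},q^+_{ij}]$. Given $i\in U$, the degree $X_i$ is a sum of independent Bernoulli variables with total mean $r\sum_{j\neq i}\varphi(d_id_j/L)$. Since $z(1-\min(1,z))\leq\varphi(z)\leq z$, this mean lies between $rd_i(1-\Delta/L-\psi(\Delta/L))$ and $rd_i$. By \eqref{eq:J} and \eqref{eq:psi} we get
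\begin{align*}
\E[|X_i-rd_i|\mid i\in U]\leq\sqrt{rd_i}+o(1)rd_i
\end{align*}
uniformly in $i$, which suffices for Lemma \ref{lem:neighbours}. The values of $\lambda_c$ follow by evaluating the integral in \eqref{eq:lambdac}.\qed

\end{document}
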